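\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\sd}{\mathbin{\triangle}}

\title[Graph-Like Continua: Short Proofs and Weakly Even Degrees]{Graph-Like Continua: \\ Short Proofs and Weakly Even Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espinoza, Gartside and Pitz characterized the graph-like continua, and determined which of them are Eulerian. Short, self-contained proofs of both theorems are given. The hardest implication, from even degrees to even cuts, is reduced to Zorn's lemma and one submodular inequality. The argument needs only \emph{weakly} even degrees, and so answers a question left open by these authors.
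\end{abstract}

\maketitle

\section{Introduction}

Euler's theorem extends to a locally finite graph once tours are allowed to pass through its ends, that is, once the graph is replaced by its Freudenthal compactification. The version in terms of even cuts is comparatively easy. The version in terms of even degrees has been considered deep, \cite{DSurv}, because an end may have infinite degree and must still be given a parity. Both versions make sense in the graph-like spaces of Thomassen and Vella, \cite{TV}.

By a \emph{continuum} we mean a compact connected metrizable space with more than one point. A continuum $X$ is \emph{graph-like}, with \emph{vertex set} $V$, if $V\subseteq X$ is closed and zero-dimensional and $X\setminus V$ is a topological sum of open intervals. These intervals are the \emph{edges}, and $E$ denotes the set of edges.

Espinoza, Gartside and Pitz, \cite{EGP}, proved two main theorems about such spaces. We give simpler proofs of both, and strengthen the second.

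\subsection{The Main Theorems}

The first theorem describes the class of graph-like continua.

\begin{theorem*}[A]
For a continuum $X$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $X$ is graph-like;
\item[(ii)] $X$ is regular, and every point outside some closed zero-dimensional set has order $2$;
\item[(iii)] $X$ is completely regular;
\item[(iv)] $X$ is the limit of an inverse sequence of finite connected multi-graphs whose bonding maps are monotone simplicial surjections, with non-trivial fibres only over vertices;
\item[(iv)${}'$] $X$ is the limit of an inverse sequence of finite connected multi-graphs whose bonding maps are monotone surjections taking vertices onto vertices;
\item[(v)] $X$ embeds as a standard subspace in the Freudenthal compactification of a locally finite graph.
\end{enumerate}
\end{theorem*}

The \emph{order} of a point is the least $k$ such that it has arbitrarily small neighborhoods with at most $k$ boundary points. \emph{Regular} means that the open sets with finite boundary form a base, and \emph{completely regular} that every subcontinuum has interior points. \emph{Monotone} maps are those with connected fibres. A \emph{simplicial} map takes vertices to vertices, and either collapses an edge to a vertex or maps it homeomorphically onto an edge. A closed subspace is \emph{standard} if it contains every edge that it meets.

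The second theorem is Euler's. The text in brackets gives its version for open paths. Condition (ii)${}''$ is new.

\begin{theorem*}[B]
Let $X$ be a graph-like continuum and $x$ a vertex [and $y$ a second vertex]. These conditions are equivalent:
\begin{enumerate}
\item[(i)] $X$ has an Eulerian loop at $x$ [an Eulerian path from $x$ to $y$];
\item[(ii)] all vertices are even [except that $x,y$ are odd];
\item[(ii)${}'$] all vertices have strongly even degree [except that $x,y$ have strongly odd degree];
\item[(ii)${}''$] all vertices [other than $x,y$] have weakly even degree [and $x,y$ have weakly odd degree];
\item[(iii)] for every clopen $A\subseteq V$, the number $d(A)$ is even [if and only if $A$ contains both or neither of $x,y$];
\item[(iv)] $E$ can be partitioned into the edge sets of circles [and of one $x$--$y$ arc].
\end{enumerate}
If they hold, then the number of distinct Eulerian loops at $x$ [Eulerian paths from $x$ to $y$] is finite if $X$ is homeomorphic to a finite graph, which is then itself closed [open] Eulerian, and is $2^{\aleph_0}$ otherwise.
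\end{theorem*}

A \emph{trail} in $X$ is a continuous map $g\colon[0,1]\to X$ with $g(0),g(1)\in V$ which takes no value outside $V$ twice. It is an \emph{Eulerian path} if it covers all edges and $g^{-1}(V)$ has empty interior, and an \emph{Eulerian loop} if also $g(0)=g(1)$. As in \cite{EGP}, these are counted up to homotopy relative to their endpoints.

For a clopen (relatively closed and open) set $A\subseteq V$, the \emph{cut} $\partial A$ consists of the edges with one endpoint in $A$ and the other in $V\setminus A$. Cuts are finite, and we put $d(A)=|\partial A|$. For $v\in A$, let $\lambda(v,A)$ be the largest number of edge-disjoint arcs from $V\setminus A$ to $v$. A vertex $v$ is \emph{even} if $d(A)$ is even for all sufficiently small clopen $A\ni v$. It has \emph{strongly even degree} if $\lambda(v,A)$ is even for all sufficiently small clopen $A\ni v$, and \emph{weakly even degree} if $\lambda(v,A)$ is even for arbitrarily small clopen $A\ni v$. The three odd notions are defined in the same way.

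The difficulty in Theorem~(B) is to get from degrees to cuts. We do this by the following result, whose proof in Section~\ref{sec:parity} takes half a page.

\begin{theorem*}[C]
Let $A$ be a clopen set of vertices of a graph-like continuum, with $d(A)$ odd. Then there is a vertex $v\in A$ such that $\lambda(v,C)$ is odd for every clopen $C$ with $v\in C\subseteq A$.
\end{theorem*}

\subsubsection*{Earlier Proofs}
The parity of ends was introduced by Bruhn \& Stein, \cite{BS}, who proved (ii)${}'\Rightarrow$(iii) for Freudenthal compactifications. Berger \& Bruhn, \cite{BB}, extended this to standard subspaces. The proof for graph-like continua in \cite[\S4]{EGP} builds a nested sequence of odd regions, and contracts a possibly infinite family of even regions before each step. Recently Pitz \& Real, \cite{PR}, gave a short deduction of the Bruhn--Stein case from their theorem on linked tree-cut decompositions. All these arguments produce a vertex of weakly odd degree. Ours needs no sequence of regions, no contraction of regions and no decomposition theorem, and it produces a vertex of strongly odd degree. Whether (ii)${}''$ implies (i) is stated as an open problem in \cite[\S4]{EGP}, and we know of no earlier solution. The uncrossing step in our proof is the classical one of Gomory \& Hu, \cite{GH}, whose method was applied to odd cuts of finite graphs by Padberg \& Rao, \cite{PRao}. What is new is to apply it to covers modulo $2$ of a minimal closed set.

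The remaining arguments streamline known ones. In Theorem~(A), the equivalence of (i) and (iii) goes back to Krasinkiewicz, \cite{Kra}, and the representation (iv) to Nikiel, \cite{Nik}. From Ouborny \& Pitz, \cite{OP}, we take the ideas of contracting one edge at a time and of modelling the graph in (v) on a tree. We write this graph down directly, in place of the recursive constructions in \cite{EGP,OP}. In Theorem~(B), the equivalence of (i), (iii) and (iv) for locally finite graphs is due to Diestel \& K\"uhn, \cite{DK}, and Georgakopoulos, \cite{Geo}. Tours are lifted from finite graphs in \cite{BNT,Geo,EGP}, and the greedy choice of circles is that of Nash-Williams, \cite{NW}. Here one lifting lemma yields arcs, Menger's theorem and Eulerian loops, and the loops are counted by orienting circles.

\subsection{An Example}
Let vertices $v_0,v_1,\dots$ converge to $v_\infty$, and join $v_{n-1}$ to $v_n$ by $m_n\geq1$ parallel edges. The tail $A_n=\{v_n,v_{n+1},\dots,v_\infty\}$ has $d(A_n)=m_n$. If $A_n$ is the largest tail in a clopen set $A\neq V$, then $\lambda(v_\infty,A)=\min_{k\geq n}m_k$.

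For the multiplicities $3,2,3,2,\dots$, considered in \cite{EGP}, the vertex $v_\infty$ has strongly even degree but is not even. For $1,2,3,4,\dots$ its degree is weakly even but not strongly even. So the three notions differ at a single vertex. In both cases the odd tails shrink to $v_\infty$, which shows that the vertex of Theorem~(C) cannot be found just by following odd cuts.

\section{Structure of graph-like continua}

We use Euler's and Menger's theorems for finite multi-graphs, K\H{o}nig's infinity lemma (see \cite{Die}), and the following textbook facts (see \cite{Nad}).
\begin{enumerate}[label=(T\arabic*)]
\item Every non-empty open subset of a continuum contains a continuum. A compact metrizable space which contains no continuum is zero-dimensional.
\item A continuum is locally connected if it is regular, or if it has no nowhere dense subcontinuum.
\item Locally connected continua are arcwise connected and locally arcwise connected. The image of a path between distinct points of a metric space contains an arc between them.
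\end{enumerate}

\subsection{Cuts and Finite Quotients}
Let $X$ be a graph-like continuum, with a compatible metric. At either end, an edge accumulates on a connected subset of $V$, hence on a single vertex. These two vertices, which may coincide, are its \emph{endpoints}. By (T1), the union of the edges is dense. For $F\subseteq E$ put $X-F=X\setminus\bigcup F$. For $A\subseteq V$, let $X[A]$ be the union of $A$ and the edges with both endpoints in $A$.

\begin{lemma}\label{lem:cuts}
For each $\varepsilon>0$, only finitely many edges have diameter at least $\varepsilon$. If $A\subseteq V$ is clopen, then $\partial A$ is finite, and $X-\partial A$ is the disjoint union of the closed sets $X[A]$ and $X[V\setminus A]$.
\end{lemma}

\begin{proof}
Cover $V$ by finitely many disjoint open subsets of $X$ of diameter less than $\varepsilon$. The uncovered part of $X$ is compact, so it meets only finitely many edges. Every other edge, being connected, lies in one set of the cover. This proves the first claim. It follows that $X[A]$ and $X[V\setminus A]$ are closed, and, since $A$ and $V\setminus A$ are at positive distance, that $\partial A$ is finite.
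\end{proof}

So we may list the edges as a finite or infinite sequence $e_0,e_1,\dots$. Put $E_n=\{e_k: k<n\}$, let $\mathcal K_n$ be the set of components of $X-E_n$, and let $K_n(v)$ be the component containing the vertex $v$. As $X$ is connected, every non-empty proper clopen subset of $X-E_n$ contains an endpoint of an edge of $E_n$. Hence $\mathcal K_n$ is finite.

Collapsing each component to a point gives a continuous map $\pi_n$ from $X$ onto a finite connected multi-graph $G_n$, with vertex set $\mathcal K_n$ and edge set $E_n$. The edges of $G_n$ leaving a set $\mathcal S\subseteq\mathcal K_n$ form the cut $\partial(V\cap\bigcup\mathcal S)$ of $X$. We have $\pi_n=f_n\circ\pi_{n+1}$, where $f_n\colon G_{n+1}\to G_n$ contracts $e_n$, or is the identity if the list of edges has ended.

\begin{lemma}\label{lem:limit}
The maps $\pi_n$ induce a homeomorphism $X\to\varprojlim(G_n,f_n)$.
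\end{lemma}

\begin{proof}
The induced map is continuous, and onto by compactness, so we need only check that it is injective. Each point of $e_n$ is a whole fibre of $\pi_{n+1}$. Two distinct vertices are separated by a clopen set $A\subseteq V$, and by Lemma~\ref{lem:cuts} their images under $\pi_n$ differ as soon as $\partial A\subseteq E_n$.
\end{proof}

\subsection{The Characterizations}

\begin{proof}[Proof of Theorem~(A)]
(i)$\Rightarrow$(ii). Points on edges have order $2$. By Lemma~\ref{lem:limit}, a vertex $v$ has a neighborhood base of sets $\pi_n^{-1}(W)$, where $W$ is a small open star around $\pi_n(v)$. These have finite boundary.

(ii)$\Rightarrow$(iii). Any subcontinuum is regular, so by (T2) and (T3) it contains an arc. This has a subarc $J$ missing the given zero-dimensional set. Take an arcwise connected open set $U\subseteq X$ which meets $J$ but avoids its endpoints. Then $U\subseteq J$. For otherwise an arc in $U$ runs from outside $J$ to $J$, and its first point on $J$ has order at least $3$.

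(iii)$\Rightarrow$(i). Let $U$ be the union of all open subsets of $X$ homeomorphic to $(0,1)$. Every subcontinuum of $X$ contains an arc, by (T2) and (T3). That arc has interior points, so it meets $U$. By (T1), the closed set $V=(X\setminus U)\cup\{p\}$, where $p$ is any point, is zero-dimensional. The components of the $1$-manifold $X\setminus V$ are open, and none is compact because $X$ is connected. So they are open intervals.

(i)$\Rightarrow$(iv) is Lemma~\ref{lem:limit}, and (iv)$\Rightarrow$(iv)${}'$ is immediate.

(iv)${}'\Rightarrow$(iii). Let $X=\varprojlim H_n$ with projections $p_n$, and let $K$ be a subcontinuum. Some $p_n(K)$ is not a point, and so meets an open edge $e$ of $H_n$. For $m\geq n$, the preimage of $e$ in $H_m$ is open, contains no vertex, and is connected by monotonicity. So it is an open interval. Identify these intervals in turn with $(0,1)$ so that the bonding maps between them are non-decreasing. Then $h=\sum_{m\geq n}2^{-m}p_m$ is a continuous injection of the open set $p_n^{-1}(e)$ into $\mathbb R$. By (T1) there is a continuum $K'\subseteq K\cap p_n^{-1}(e)$. The interior of the interval $h(K')$ pulls back to a non-empty open subset of $X$ contained in $K'$.

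(v)$\Rightarrow$(i). Let $V$ consist of the vertices and ends that lie in the subspace.

(i)$\Rightarrow$(v). Let $T$ be the tree whose $n$th level is a copy of $\mathcal K_n$, with $K_{n+1}(v)$ joined to $K_n(v)$ for all $v$ and $n$. Turn each edge $e_k$, with endpoints $u$ and $w$ say, into a double ray
\[
\dots,\ a^k_{k+2},\ a^k_{k+1},\ a^k_k,\ b^k_k,\ b^k_{k+1},\ b^k_{k+2},\ \dots
\]
by choosing subdivision points $a^k_n\to u$ and $b^k_n\to w$. Put $a^k_n$ and $b^k_n$ on level $n$, and join them to the nodes $K_n(u)$ and $K_n(w)$ of that level, respectively. The tree, the double rays and these joining edges form a connected graph $L$. Its levels are finite, and its edges join equal or consecutive levels, so $L$ is locally finite.

For $K\in\mathcal K_n$, let $L_K$ be the connected subgraph induced by the subtree of $T$ rooted at $K$ and the subdivision points joined to that subtree. For fixed $n$, these subgraphs partition the vertices on levels $\geq n$. An edge between two of them could only be some $a^k_kb^k_k$ with $k\geq n$. But then $e_k\subseteq X-E_n$, so $K_n(u)=K_n(w)$. Hence the $L_K$ are the components left after deleting the levels below $n$. The ends of $L$ therefore correspond to the nested sequences $(K_n)_n$ with $K_n\in\mathcal K_n$, and so, by Lemma~\ref{lem:limit}, to the vertices of $X$.

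Map each edge of $X$ identically onto its double ray, and each vertex to its end. This map is injective, and continuous at points on edges. A basic neighborhood of the end of $v$ contains some $L_K$, with $K=K_n(v)$, and all ends living in $L_K$. Its preimage contains $K$, and a terminal segment of each edge of $E_n$ at each endpoint in $K$. So it is a neighborhood of $v$. As $X$ is compact, the map is an embedding, and its image is a standard subspace.
\end{proof}

\section{Eulerian loops and paths}

From now on $X$ is a graph-like continuum. Suppose that a trail $g$ meets an edge $e$. On $g^{-1}(e)$ it is injective, hence open, and its image is also closed in $e$. So $g$ runs through all of $e$ exactly once, in a definite direction. This applies in particular to circles and to arcs between vertices, since these can be parametrized as trails.

While it is not on an edge of a cut $\partial A$, a trail cannot change sides, by Lemma~\ref{lem:cuts}. Therefore
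\begin{equation}\label{eq:cross}
\text{a trail crosses $\partial A$ alternately out of and into $A$,}
\end{equation}
and the number of crossings is odd just when $A$ contains exactly one of its ends.

\subsection{Lifting Trails}
In $G_n$ a trail means, as usual, a walk without repeated edges, possibly of length zero. Contracting $e_n$ turns a trail of $G_{n+1}$ into a trail of $G_n$. Call a sequence of trails $W_n$ in $G_n$ \emph{compatible} if each $W_n$ arises from $W_{n+1}$ in this way. We lift such a sequence by ordering its edges and giving them summable lengths; compare \cite{BCC,Geo2}.

\begin{lemma}\label{lem:lift}
For every compatible sequence $(W_n)_n$ there is a trail $g$ in $X$ which uses exactly the edges of the $W_n$, in the same directions, and such that each $W_n$ runs from $\pi_n(g(0))$ to $\pi_n(g(1))$. If some edge is used, then $g^{-1}(V)$ has empty interior.
\end{lemma}

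\begin{proof}
Let $F$ be the set of edges occurring in the $W_n$. If $F$ is empty, Lemma~\ref{lem:limit} gives a constant trail. Otherwise, the $W_n$ direct these edges and order them linearly. Choose lengths $\ell(e)>0$, for $e\in F$, with sum $1$. Let $I_e$ be the open interval of length $\ell(e)$ with left end $\sum_{e'<e}\ell(e')$. These intervals are disjoint and ordered like $F$. Their union has measure $1$, so it is dense in $[0,1]$. Fix homeomorphisms $I_e\to e$ respecting the directions.

Let $g_n\colon[0,1]\to G_n$ follow $W_n$, using the fixed homeomorphism on $I_e$ for each $e\in F\cap E_n$, and waiting at vertices at all other times. Then $f_n\circ g_{n+1}=g_n$. By Lemma~\ref{lem:limit} there is a continuous $g\colon[0,1]\to X$ with $\pi_n\circ g=g_n$ for all $n$. It maps each $I_e$ homeomorphically onto $e$, and all other points into $V$.
\end{proof}

\begin{lemma}[Menger]\label{lem:menger}
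Let $S,T\subseteq V$ be disjoint closed sets, $F\subseteq E$ and $k\in\mathbb N$. There are $k$ edge-disjoint $S$--$T$ arcs with all edges in $F$ if and only if $|F\cap\partial C|\geq k$ for every clopen $C$ with $S\subseteq C\subseteq V\setminus T$.
\end{lemma}

\begin{proof}
The condition is necessary by \eqref{eq:cross}. If it holds, then each $G_n$ has $k$ edge-disjoint trails from $\pi_n(S)$ to $\pi_n(T)$ with all edges in $F$: take trails of length zero if these two sets meet, and otherwise apply the finite Menger theorem. For each $n$ there are finitely many such $k$-tuples, and contraction takes those of $G_{n+1}$ to those of $G_n$. So K\H{o}nig's lemma gives $k$ compatible sequences, which lift to edge-disjoint trails in $X$ with all edges in $F$. These run from $S$ to $T$, by Lemma~\ref{lem:limit}, because $S$ and $T$ are closed. By (T3) each contains an $S$--$T$ arc.
\end{proof}

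\subsection{Cuts, Circles and Loops}\label{sec:loops}
A \emph{circle decomposition} is a family of circles whose edge sets partition $E$.

\begin{lemma}\label{lem:circles}
If all cuts are even, then every family of edge-disjoint circles extends to a circle decomposition.
\end{lemma}

\begin{proof}
Extend the family to a maximal one, and let $F$ be the set of unused edges. Cuts are finite and each circle meets them evenly, by \eqref{eq:cross}, so $F$ meets every cut evenly. Suppose that $e\in F$. Its endpoints $u,w$ are distinct, by maximality. Every cut separating them contains $e$, and hence another edge of $F$. Lemma~\ref{lem:menger} gives a $u$--$w$ arc with all edges in $F\setminus\{e\}$. Together with $e$ this is a further circle, a contradiction.
\end{proof}

\begin{lemma}\label{lem:loop}
Orient each circle of a circle decomposition arbitrarily. Then at every vertex $x$ there is an Eulerian loop which runs through each edge in the direction of its circle.
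\end{lemma}

\begin{proof}
By \eqref{eq:cross}, in-degree equals out-degree at every vertex of the connected graph $G_n$. So the finite set of directed Euler tours of $G_n$ starting at $\pi_n(x)$ is non-empty. Contraction takes such tours of $G_{n+1}$ to such tours of $G_n$. Choose a compatible sequence by K\H{o}nig's lemma, and apply Lemma~\ref{lem:lift}.
\end{proof}

In the closed case of Theorem~(B) we now have (i)$\Rightarrow$(iii) by \eqref{eq:cross}, (iii)$\Rightarrow$(iv) by Lemma~\ref{lem:circles}, and (iv)$\Rightarrow$(i) by Lemma~\ref{lem:loop}. The three degree conditions are added in Section~\ref{sec:parity}.

The open case reduces to the closed one in the usual way. Form $X^*$ by adding a new edge $e^*$ between $x$ and $y$. Then each bracketed condition for $X$ is equivalent to the unbracketed one for $X^*$. For (i) and (iv), insert or delete $e^*$. For (iii), note that $d(A)$ increases by one just when $A$ separates $x$ from $y$. For the degree conditions, consider clopen neighborhoods $A$ of a vertex $v$ which avoid $\{x,y\}\setminus\{v\}$. Both $d(A)$ and $\lambda(v,A)$ increase by one if $v\in\{x,y\}$, and are unchanged otherwise.

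\subsection{Counting Loops and Paths}

\begin{prop}
If condition (i) of Theorem~(B) holds, then so does the final assertion of that theorem.
\end{prop}

\begin{proof}
Suppose first that $X$ is homeomorphic to a finite graph $H$, where we may take $x$ [and $y$] to be vertices of $H$. Inside each open edge of $H$, mark an arc which lies within an edge of $X$. Deleting the interiors of the marked arcs leaves disjoint stars. An Eulerian loop [path] runs through each marked arc exactly once, and so induces an Euler trail of $H$. As stars are simply connected, this trail determines the homotopy class. Hence $H$ is Eulerian and there are finitely many classes.

Now suppose that $X$ is not homeomorphic to a finite graph, and consider the closed case. We claim that there is an infinite circle decomposition. Take any circle decomposition. If it is finite, then its circles cover $X$, because the edges are dense. As $X$ is not a finite graph, two of them, $C$ and $C'$, have infinitely many common points. Choose distinct $p_i\in C\cap C'$ converging to a point $p$, monotonically along both circles. The short arcs from $p_i$ to $p_{i+1}$ in $C$ and in $C'$ share no edge, so they are distinct, and their union contains a circle. These circles avoid $p$ and converge to it, so infinitely many of them are pairwise disjoint. Lemma~\ref{lem:circles} now proves the claim.

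By Lemma~\ref{lem:loop}, the Eulerian loops at $x$ realize $2^{\aleph_0}$ orientations of $E$. In the open case, apply this to $X^*$, which is not a finite graph either, always directing $e^*$ from $y$ to $x$. Deleting $e^*$ gives Eulerian paths from $x$ to $y$ realizing $2^{\aleph_0}$ orientations.

The direction in which an edge $e$ is traversed is a homotopy invariant, since it is the degree, $\pm1$, of the loop obtained by collapsing $X\setminus e$ to a point. So there are at least $2^{\aleph_0}$ classes. There are no more, as there are only $2^{\aleph_0}$ continuous maps $[0,1]\to X$.
\end{proof}

\section{Parity of degrees}\label{sec:parity}

Lemma~\ref{lem:menger}, applied to $\{v\}$ and $V\setminus A$, says that
\begin{equation}\label{eq:lambda}
\lambda(v,A)=\min\{d(Y): Y\text{ clopen},\ v\in Y\subseteq A\}.
\end{equation}
Beyond this we need only three properties of $d$, each of which is checked edge by edge. For clopen $Y,B\subseteq V$ we have $d(V\setminus B)=d(B)$, and
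\begin{align}
d(Y\cap B)+d(Y\cup B)&\leq d(Y)+d(B),\label{eq:submod}\\
d(Y\sd B)&\equiv d(Y)+d(B)\pmod 2,\label{eq:parity}
\end{align}
where $\sd$ denotes symmetric difference. The proof works with sets $Y$ for which $d(Y)=\lambda(v,Y)$. These correspond to the boundary-linked sets of Thomassen, \cite{Tho}.

\begin{proof}[Proof of Theorem~(C)]
Call $(v,Y)$ an \emph{even pair} if $Y$ is clopen, $v\in Y\subseteq A$, and $d(Y)$ is even and equal to $\lambda(v,Y)$. Suppose that the theorem fails. Then every $v\in A$ occurs in an even pair: take $C\subseteq A$ with $\lambda(v,C)$ even, and let $Y\subseteq C$ attain the minimum in \eqref{eq:lambda}.

Call a closed set $S\subseteq A$ \emph{good} if there are even pairs $(v_1,Y_1),\dots,(v_m,Y_m)$, where $m\geq0$, with
\[
v_1,\dots,v_m\in S\qquad\text{and}\qquad S\subseteq Y_1\sd\cdots\sd Y_m,
\]
and \emph{bad} otherwise. Sets with at most one point are good. The set $A$ is bad, since otherwise $A=Y_1\sd\cdots\sd Y_m$, and $d(A)$ would be even by \eqref{eq:parity}.

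If the intersection of a chain of closed subsets of $A$ is good, then by compactness the open set $Y_1\sd\cdots\sd Y_m$ contains a member of the chain, and that member is good too. So by Zorn's lemma there is a minimal bad set $S$. It has at least two points. Hence some clopen $B\subseteq V$ \emph{splits} $S$, meaning that $S\cap B$ and $S\setminus B$ are both non-empty. Choose such a $B$ with $d(B)$ least.

By minimality $S\cap B$ is good, with even pairs $(v_i,Y_i)$ say. Suppose that $Y_i$ does not contain $S\setminus B$. Then $Y_i\cup B$ splits $S$, so $d(Y_i\cup B)\geq d(B)$. Now \eqref{eq:submod} and \eqref{eq:lambda} give
\[
d(Y_i\cap B)\leq d(Y_i)=\lambda(v_i,Y_i)\leq\lambda(v_i,Y_i\cap B)\leq d(Y_i\cap B).
\]
Thus $(v_i,Y_i\cap B)$ is an even pair as well, and we may replace $Y_i$ by $Y_i\cap B$, as this changes nothing on $S\cap B$.

After these replacements, each $Y_i$ either contains $S\setminus B$ or misses it. The same is then true of their symmetric difference $Z$. Since $Z$ contains $S\cap B$ and $S$ is bad, we must have $S\cap Z=S\cap B$.

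The same argument, with $V\setminus B$ in place of $B$, gives even pairs with vertices in $S$ whose symmetric difference $Z'$ satisfies $S\cap Z'=S\setminus B$. But now $S\subseteq Z\sd Z'$, so the two lists of pairs together show that $S$ is good, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~(B)]
By Section~\ref{sec:loops}, it remains to prove
\[
\text{(iii)}\Rightarrow\text{(ii)}\Rightarrow\text{(ii)}'\Rightarrow\text{(ii)}''\Rightarrow\text{(iii)}
\]
in the closed case. The first and third implications hold by definition. The second follows from \eqref{eq:lambda}, since a minimum of even numbers is even. Finally, if some cut is odd, then Theorem~(C) gives a vertex which does not have weakly even degree.
\end{proof}

\end{document}
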